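\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FP}{\ensuremath{\mathsf{FP}}}
\newcommand{\nP}{\ensuremath{\#\mathsf{P}}}
\newcommand{\Avg}{\ensuremath{\mathsf{Avg}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}

\title{The Complexity of Averages in Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complexity of computing averages exactly in spin systems. A
system is given by a symmetric non-negative matrix of any size, with positive
vertex weights, and an observable is any sum of vertex and edge terms. We show
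that the mean of the observable, its variance, and every other fixed polynomial
in its moments is either computable in polynomial time or \nP-hard, and that it
is decidable which. Earlier hardness results dealt with individual models. If
the matrix is connected and non-bipartite and has no proportional rows, then the
mean is hard unless symmetry makes it trivial, and the variance is hard unless
the observable is constant. We also obtain dichotomies for averages in all
weighted Boolean constraint languages, and in all languages of positive
functions on a finite domain.
\end{abstract}

\section{Introduction}

We prove a dichotomy theorem for averages in spin systems. A spin system
defines a probability distribution on the assignments of spins to the vertices
of an input graph. The complexity of its normalising constant, the partition
function, is well understood. But the quantities that are measured in physics,
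such as magnetisation, energy, susceptibility and specific heat, are means and
variances under this distribution. They are \emph{ratios} of exponential sums,
and a ratio can be easy when its numerator and denominator are both hard. Their
exact complexity has so far been determined one model at a time.

Theorem~\ref{thm:main} below settles it for every spin system, every observable
made of vertex and edge terms, and every polynomial in the moments. The problem
is in \FP\ if it is ``flat'', and is \nP-hard otherwise. Roughly, flatness says
that the answer survives replacing the interaction by one of rank one on each
block. The property is decidable, and Corollary~\ref{cor:explicit} makes it
explicit for the mean and the variance in the usual models.

\subsection{Spin systems}

A \emph{spin system} $(A,w)$ on $[q]=\{1,\dots,q\}$ consists of a symmetric
$q\times q$ matrix $A$ of non-negative rationals and a function
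$w:[q]\to\Q_{>0}$. For a graph $G=(V,E)$ and a configuration $\sigma:V\to[q]$,
put
\[
\wt(\sigma)=\prod_{v\in V}w(\sigma_v)\prod_{uv\in E}A(\sigma_u,\sigma_v),
\qquad Z(G)=\sum_\sigma \wt(\sigma).
\]
We call $G$ \emph{feasible} if $Z(G)>0$. In that case $\wt(\sigma)/Z(G)$ is the
\emph{Gibbs distribution}. Input graphs are simple. In proofs we also use
\emph{multigraphs}, which may have parallel edges but no loops. Words such as
``connected'', ``bipartite'' and ``neighbour'', applied to $A$, refer to the
graph of its non-zero entries.

The partition function was classified for $0,1$-matrices by Dyer and
Greenhill~\cite{DG}, and then as follows.

\begin{theorem}[Bulatov and Grohe~\cite{BG}]
Let $w\equiv1$. Computing $Z$ is in \FP\ if each connected component of $A$ has
rank at most~$1$, or is bipartite and has rank~$2$. Otherwise it is \nP-hard.
\end{theorem}

A weighted constraint language allows several functions, of any arities, in
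place of $A$. A Boolean function has \emph{product type} if it is a product of
unary functions, equalities and disequalities. It is \emph{pure affine} if it is
a multiple of the indicator of an affine subspace over $\mathrm{GF}(2)$.

\begin{theorem}[Dyer, Goldberg and Jerrum~\cite{DGJ}]\label{thm:DGJ}
The partition function of a finite set of non-negative rational functions on
the Boolean domain is in \FP\ if all of them have product type, or all of them
are pure affine. Otherwise it is \nP-hard.
\end{theorem}

\subsection{Averages}

An \emph{observable} is given by a function $g:[q]\to\Q$ and a symmetric
function $h:[q]^2\to\Q$. Its value on a configuration is
\[
O(\sigma)=\sum_{v\in V}g(\sigma_v)+\sum_{uv\in E}h(\sigma_u,\sigma_v).
\]
Let $\mu_j$ be the expectation of $O^j$ under the Gibbs distribution. A
\emph{statistic} is a polynomial $\Phi$ in $\mu_1,\mu_2,\dots$ with rational
coefficients. Examples are the mean $\mu_1$, the variance $\mu_2-\mu_1^2$, and
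each higher cumulant. Fix $r\ge1$ so that every monomial of $\Phi$ has degree at
most $r$ when $\mu_j$ is given degree $j$.

The problem $\Avg=\Avg(A,w,g,h,\Phi)$ asks for the value $\Phi(G)$, given a
feasible graph $G$. Hardness is under polynomial-time Turing reductions. Our
reductions are correct whatever rational the oracle returns on an infeasible
graph, so they never rely on an oracle for feasibility.

Sinclair and Srivastava~\cite{SS} began the study of such problems. They proved
that the mean magnetisation of the ferromagnetic Ising model in a non-zero field
is \nP-hard. They used rational interpolation, and excluded cancellation between
numerator and denominator by extending the Lee--Yang theorem. Schulman, Sinclair
and Srivastava~\cite{SSS} replaced the analysis of zeros by symbolic
integration. They obtained hardness, at all non-trivial parameters, for the mean
magnetisation and mean energy of the Ising model, and for the mean size in the
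hard-core and monomer--dimer models. (The last is not a spin system in our
sense.) These are the closest results that we know. Galanis,
\v{S}tefankovi\v{c} and Vigoda~\cite{GSV} studied the \emph{approximation} of
vertex and edge observables, in the ferromagnetic Potts model and in
antiferromagnetic two-spin systems.

In a general system, cancellation really occurs. The mean magnetisation of the
zero-field Ising model is always~$0$. For a less symmetric example, let $A$ be
the adjacency matrix of two disjoint triangles, with $w=1$ on the first and
$w=2$ on the second, and let $O$ count the vertices mapped to the second. On a
connected $3$-colourable graph with $n$ vertices the mean is $n2^n/(1+2^n)$,
because the number of $3$-colourings cancels. Thus the boundary for averages
differs from the boundary for partition functions.

Our method comes from the proof of Theorem~\ref{thm:DGJ}: enlarge the stock of
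functions that can be simulated until a known hard problem appears. We use three
devices from that proof. They are summing out variables, interpolating in the
number of copies of a constraint, and gluing two copies of a function to get a
Gram matrix whose rank is controlled by Cauchy--Schwarz. (The last is credited
in~\cite{DGJ} to~\cite{DGP}.) Its fourth device, pinning, is lost, as the Ising
example shows. Two new steps make up for this. First, interpolation can be
carried out with an oracle for a ratio, however much cancellation there is
(Lemma~\ref{lem:ratio}). Second, we loosen one edge by an infinitesimal amount.
If the statistic ever responds, it counts minimum cuts (Lemma~\ref{lem:hard}).
If it never does, the edge can be cut altogether (Lemma~\ref{lem:cut}).

The matrices $E_z$ used for the loosening are a variant of the distance kernels
of Liu and Meng~\cite{LM}. Merging proportional rows and splitting vertices
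follow~\cite{DG,GCD}. Goldberg and Jerrum~\cite{GJ} have also used minimum cuts
to obtain hardness from partial information about a partition function.

\subsection{Some notation}\label{sec:notation}

Put $m(x)=\sum_yA(x,y)w(y)$, and call the spin $x$ \emph{live} if $m(x)>0$. Two
live spins are in the same \emph{class} if their rows are proportional. Let
$\Omega$ be the set of classes, and let $[x]$ be the class of $x$. Join two
classes if the supports of their rows meet. The components of the resulting
graph on $\Omega$ are the \emph{sides}. A connected component of $A$ that has an
edge gives two sides if it is bipartite, and one otherwise. In either case, all
neighbours of a side lie in a single side.

Let $\Pi$ be the $\Omega\times\Omega$ matrix that averages over sides:
$\Pi(a,b)=1/k$ if $a$ and $b$ lie in the same side, of size $k$, and
$\Pi(a,b)=0$ otherwise. For live $x$ and $y$, define
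\[
C([x],[y])=\frac{A(x,y)}{m(x)m(y)},\qquad
A^\flat(x,y)=m(x)\,(\Pi C\Pi)([x],[y])\,m(y).
\]
The other entries of $A^\flat$ are zero. Note that $A^\flat$ is symmetric, and
is positive wherever $A$ is.

For a subgraph $S$ of $G$, not necessarily induced or spanning, let $O_S$
consist of the terms of $O$ that belong to the vertices and edges of $S$. Let
$\Phi_S(G)$ be the statistic of $O_S$ under the Gibbs distribution of $G$. Let
$\Phi^\flat_S(G)$ be the same statistic when every edge outside $S$ uses
$A^\flat$ in place of $A$. We call $S$ \emph{small} if it is simple and has at
most $r$ edges and $2r$ vertices. The problem \Avg\ is \emph{flat} if
\[
\Phi_S(G)=\Phi^\flat_S(G)
\quad\text{for every feasible multigraph $G$ and every small subgraph $S$.}
\]

An \emph{environment} is a multigraph with $k$ distinguished vertices, its
terminals. Its function $Y:[q]^k\to\Q$ gives the total weight of the extensions
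of an assignment to the terminals, leaving out the factors $w$ at the terminals.
Let $\Aut(A,w)$ be the group of permutations of $[q]$ that preserve $A$ and $w$.

\begin{lemma}[Lov\'asz~\cite{Lov}]\label{lem:lovasz}
If no two rows of $A$ are equal, then the functions of the environments with $k$
terminals span the space of $\Aut(A,w)$-invariant functions on $[q]^k$.
\end{lemma}

\subsection{Our result}

\begin{theorem}\label{thm:main}
For every spin system, observable and statistic, \Avg\ is in \FP\ if it is flat,
and is \nP-hard otherwise. Flatness is decidable, given $(A,w,g,h,\Phi)$.
\end{theorem}

\begin{proof}
Suppose that \Avg\ is flat, and let $G$ be feasible. Multiply each vertex term
and each edge term of $O$ by an indeterminate of its own. Then $\Phi(G)$ becomes
a polynomial of degree at most $r$. The \emph{span} of a monomial is the least
subgraph containing the vertices and edges whose indeterminates occur in it.
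Every span is small. If $\varphi(S)$ is the sum of the coefficients of the
monomials with span $S$, then
\begin{equation}\label{eq:mobius}
\Phi(G)=\sum_{S\text{ small}}\varphi(S),\qquad
\Phi_S(G)=\sum_{S'\subseteq S}\varphi(S').
\end{equation}
There are polynomially many small subgraphs, and the second equation determines
$\varphi$ recursively. So it suffices to compute $\Phi_S(G)=\Phi^\flat_S(G)$ for
each small $S$.

For each of the boundedly many assignments to $V(S)$, we need the total weight
of its extensions to $G-E(S)$, with $A^\flat$ on all edges. This is a product
over the components of $G-E(S)$. In a component with an edge, choosing the side
of one vertex either forces the sides of all the others or gives weight zero.
Once the sides are fixed, an edge has weight $m(x)m(y)$ times a constant, and
the sum is a product over the vertices. Hence \Avg\ is in \FP.

To decide flatness, consider each of the finitely many small graphs $S$. Regard
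$G-E(S)$ as an environment with terminals $V(S)$. Let $Y$ and $Y^\flat$ be its
functions in the systems $(A,w)$ and $(A^\flat,w)$. There are explicit
homogeneous polynomials $N$ and $D$ of degree $r$ with $\Phi_S(G)=N(Y)/D(Y)$ and
$\Phi_S^\flat(G)=N(Y^\flat)/D(Y^\flat)$, where $D(Y)=Z(G)^r$. If $G$ is
infeasible then $N(Y)=D(Y)=0$. So flatness says that
\[
N(Y)D(Y^\flat)=N(Y^\flat)D(Y)
\]
for every environment. This is a linear condition on
$Y^{\otimes r}\otimes(Y^\flat)^{\otimes r}$, which is the function of the same
environment in the system
$(A^{\otimes r}\otimes(A^\flat)^{\otimes r},w^{\otimes 2r})$. In that system,
merge the spins with equal rows and add their vertex weights.
Lemma~\ref{lem:lovasz} then gives a basis for the span of these functions, and
we check the condition on the basis.

The remaining assertion is Lemma~\ref{lem:main}.
\end{proof}

\begin{lemma}\label{lem:main}
If \Avg\ is not flat, then it is \nP-hard. If, in addition, $A$ is non-singular,
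then it is \nP-hard on graphs of maximum degree~$3$.
\end{lemma}

For example, take the disjoint union of $K_3$ and $K_4$, with $w\equiv1$, and
ask for the mean number of vertices mapped to $K_4$. If $G$ is a triangle and
$S$ is one vertex, then $\Phi_S(G)=4/5$ and $\Phi^\flat_S(G)=27/35$. So this
problem is hard, unlike the one with two triangles. For the common models no
calculation is needed.

\begin{corollary}\label{cor:explicit}
Let $A$ be connected and non-bipartite, with no two rows proportional. Let
$\bar g$ and $\bar h$ be the averages of $g$ and $h$ over $\Aut(A,w)$.
\begin{enumerate}
\item If $\bar g$ is constant and $\bar h$ is constant on the support of $A$,
then the mean is a fixed linear combination of $|V|$ and $|E|$. Otherwise it is
\nP-hard.
\item If $g$ is constant and $h$ is constant on the support of $A$, then the
variance is zero. Otherwise it is \nP-hard.
\end{enumerate}
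If $A$ is non-singular, both hardness statements hold at maximum degree~$3$.
\end{corollary}

This includes the Ising and hard-core means of~\cite{SS,SSS}. It also shows that
the mean energy, specific heat and susceptibility of the Potts model are
\nP-hard at maximum degree~$3$. This holds for every $q\ge2$, every positive
rational edge parameter other than $1$, and all rational fields, including the
zero field. The same is true of the variance of the size of a colour class in a
random proper $q$-colouring, for $q\ge3$.

Sections~\ref{sec:tools} and~\ref{sec:proof} prove Lemma~\ref{lem:main} and the
corollary. The Appendix extends the dichotomy to all weighted Boolean languages
and to a class that includes all languages of positive functions. We do not
classify arbitrary languages with zeros on domains of size three or more.

\section{Tools for proving hardness of averages}\label{sec:tools}

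\subsection{Notation}

We carry the moments along in the ring $R=\mathbb{R}[\eps]/(\eps^{r+1})$. An
$R$-valued function $p$ on $[q]^k$ is identified with the real vector of all its
coefficients. It is \emph{rational} if these are rational. Its constant term is
written $p_0$. We call $p$ \emph{plain} if $p=p_0$, and \emph{regular} if
$p_0\ge0$ and $p$ vanishes wherever $p_0$ does. Products, powers and
exponentials of functions are pointwise, except that for matrices we write
$\circ$ for pointwise operations. Put $w_\eps=w\exp(\eps g)$ and
$A_\eps(x,y)=A(x,y)\exp(\eps h(x,y))$.

An \emph{instance} $J$ has variables ranging over $[q]$, and constraints. Each
constraint applies an $R$-valued function to a tuple of variables, possibly with
repetitions. The weight of a configuration is the product of the values of the
constraints and of one factor $w_\eps$ for each variable. Write the total weight
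as $\sum_{j\le r}Z_j(J)\eps^j/j!$. We call $J$ feasible if $Z_0(J)\ne0$, and
then define $\Phi(J)$ by putting $\mu_j=Z_j(J)/Z_0(J)$. For a graph with
$A_\eps$ on every edge, this agrees with the earlier definition. In general,
\[
\Phi(J)=N(J)/D(J),\qquad D(J)=Z_0(J)^r,
\]
where $N$ is a fixed homogeneous polynomial of degree $r$ in $Z_0,\dots,Z_r$. If
all the functions in $J$ are regular and $J$ is infeasible, then
$N(J)=D(J)=0$.

A \emph{gadget} is an instance with a list of distinct terminals. Its function
is obtained by summing out the other variables, with no factor $w_\eps$ at the
terminals. A gadget made of regular functions has a regular function. A
\emph{plain gadget} uses plain non-negative functions, and has $w$ in place of
$w_\eps$.

A gadget has \emph{width} at most $u$ if it can be built by a sequence of steps
with never more than $u$ variables open. The terminals are always open. A step
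opens a new variable, or applies a function to open variables, or closes a
non-terminal for good. For example, paths of any length, and any number of
parallel constraints, have bounded width.

The \emph{base function} $B_\eps$ is the function of a path of three edges, each
carrying $A_\eps$. An instance is \emph{admissible} if its $A_\eps$-constraints
form a simple graph and its other functions are regular and rational. If all of
those other functions are $B_\eps$, then expanding the paths gives a simple
graph, which is a valid query to \Avg.

\subsection{Limits of gadgets}

For a set $\mathcal G$ of functions of one arity, let $\cl(\mathcal G)$ consist
of the functions $f$ such that every homogeneous polynomial vanishing on
$\mathcal G$ vanishes at $f$. This set is closed under limits and real scalar
multiples, and $\cl(\cl(\mathcal G))=\cl(\mathcal G)$.

Let $\mathcal W_u$ be the union, over all arities, of the closures of the sets
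of functions of gadgets of width at most $u$ over the base function. A set of
functions is \emph{bounded} if it lies in a single $\mathcal W_u$. A function is
\emph{available} if it lies in some $\mathcal W_u$. Thus the closure of a
bounded set is bounded.

We use the following standard fact several times.
\begin{itemize}
\item[(E)] Let $\lambda_1,\lambda_2,\dots$ be finitely many distinct positive
reals, and let $c_1,c_2,\dots$ be polynomials. If $\sum_jc_j(n)\lambda_j^n=0$
for all positive integers $n$, then every $c_j$ is zero.
\end{itemize}

\begin{lemma}\label{lem:closure}
Let $\mathcal G$ be a bounded set of functions.
\begin{enumerate}
\item The functions of the gadgets over $\mathcal G$ of any fixed width form a
bounded set.
\item Write each regular $p\in\mathcal G$ as $p_0\exp(\ell)$ on its support,
where $\ell$ has no constant term. The functions $p_0^{\,t}\exp(s\ell)$ with
$s,t\in\mathbb R$, taken to be zero off the support, form a bounded set.
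\item The functions of the plain gadgets over $\mathcal G$ of any fixed width
form a bounded set.
\item The plain function $A$ is available.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathcal G\subseteq\mathcal W_u$, and take a gadget of width $u'$ over
$\mathcal G$. Let $P$ be a homogeneous polynomial that vanishes on the base
gadgets of width $u+u'$. The function of our gadget is linear in the function at
each single constraint, so $P$ is homogeneous in each of them. It vanishes when
all of them are base gadgets of width $u$. Replacing these by members of the
closure, one at a time, shows that it vanishes on our gadget.

(2) The powers $p^n=p_0^n\exp(n\ell)$, for $n\ge1$ and $p\in\mathcal G$, form a
bounded set by~(1). For a polynomial $P$, the value $P(p_0^{\,t}\exp(s\ell))$
has the form $\sum_jc_j(s)\lambda_j^t$. If it vanishes whenever $s=t$ is a
positive integer, then it vanishes identically, by~(E).

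(3) The function of a plain gadget is the constant term of the function of the
corresponding ordinary gadget. Apply (1), and then (2) with $t=1$ and $s=0$.

(4) Let $\Delta=\diag(w)^{1/2}$ and $H=\Delta A\Delta$. By (2) and (3), the
plain paths of $2i+1$ copies of the constant term of $B_\eps$ give a bounded
set. Their functions are $\Delta^{-1}H^{6i+3}\Delta^{-1}$. In terms of the
spectral projections $P_\lambda$ of $H$,
\[
H^{6i+3}=\sum_{\lambda\ne0}\lambda^3(\lambda^6)^iP_\lambda .
\]
By (E), the closure contains the function given by this formula for every real
$i$. The value $i=-1/3$ gives $\Delta^{-1}H\Delta^{-1}=A$.
\end{proof}

In particular, part (2) lets us remove the observable from a constraint, and
invert a constraint on its support.

\subsection{Interpolating a ratio}

Let $\mathcal U$ be a fixed finite set of rational square matrices of one size,
and let $\Lambda$ be a fixed rational linear map from matrices to functions. We
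say that $(\mathcal U,\Lambda)$ \emph{generates} a family of gadgets if, for
each product $U$ of matrices from $\mathcal U$, the function $\Lambda(U)$ is
either zero or the function of a gadget in the family. That gadget must be
constructible in time polynomial in the length of the product.

\begin{lemma}\label{lem:ratio}
Suppose that $(\mathcal U,\Lambda)$ generates a family of gadgets with regular
functions, and let $f$ be a rational function in the closure of the set of all
$\Lambda(U)$. Let $J$ be a feasible instance whose other functions are regular
and rational. Then $\Phi(J)$ can be computed in polynomial time from the values
of $\Phi$ on instances in which all occurrences of $f$ are replaced by a gadget
from the family. The answers given for infeasible instances may be arbitrary.
\end{lemma}

\begin{proof}
Let $f$ occur $n\ge1$ times, and let $J[p]$ have the function $p$ in its place.
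Then $N(p)=N(J[p])$ and $D(p)=D(J[p])$ are homogeneous polynomials of degree
$e=rn$ in a fixed number of variables. We do not know their coefficients.

Let $v(U)$ be the vector of all monomials of degree $2e$ in the entries of $U$.
Its dimension is polynomial in $e$. For $T\in\mathcal U$, the vector $v(UT)$ is
a linear function of $v(U)$. Start with the empty product. Repeatedly extend a
retained product by one matrix, and retain the result if its vector is
independent of those already retained. In polynomial time this yields products
of polynomial length whose vectors span all the $v(U)$. Let $p_1,\dots,p_t$ be
the non-zero functions that $\Lambda$ assigns to them. A homogeneous polynomial
of degree $2e$ in $\Lambda(U)$ is a linear function of $v(U)$. So if it vanishes
at $p_1,\dots,p_t$, it vanishes at every $\Lambda(U)$, and hence at $f$.

Let $\phi_i$ be the answer to the query $J[p_i]$. Solve the linear system
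\[
P(p_i)=\phi_i\,Q(p_i)\quad(1\le i\le t),\qquad Q(f)=1
\]
for the coefficients of two homogeneous polynomials $P$ and $Q$ of degree $e$.
A solution exists, namely $(N,D)/D(f)$. Indeed, if $J[p_i]$ is feasible then
$\phi_i=N(p_i)/D(p_i)$, and otherwise $N(p_i)=D(p_i)=0$.

For \emph{any} solution, the same two cases show that $PD-QN$ vanishes at each
$p_i$. It therefore vanishes at $f$, which gives $P(f)=N(f)/D(f)=\Phi(J)$.
\end{proof}

If this algorithm is run on an infeasible $J$ and the system has no solution, we
let it return~$0$. It can then serve as the oracle in another application of the
lemma.

\begin{lemma}\label{lem:simulate}
Fix finitely many regular, rational, available functions. Computing $\Phi$ on
the feasible admissible instances that use these functions and $A_\eps$ is
polynomial-time reducible to \Avg.
\end{lemma}

\begin{proof}
The base gadgets of width at most $u$ with $k$ terminals are generated by a pair
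$(\mathcal U,\Lambda)$, as follows. Take $u$ registers, each of which is empty
or holds a spin, and keep the terminals in the first $k$. Each of the finitely
many kinds of step acts on the states of the registers by a matrix over $R$.
Opening a register introduces a spin with the factor $w_\eps$. Applying a
function multiplies by its value. Closing a register sums over its spin. A step
that is impossible in a state, such as reading an empty register, gives zero.
Regard these matrices as rational matrices of $r+1$ times the size. The map
$\Lambda$ reads off the diagonal entries at the states in which only the
terminal registers are occupied.

Now apply Lemma~\ref{lem:ratio} to each of the given functions in turn. The
final queries are admissible and use only $A_\eps$ and $B_\eps$, so they are
simple graphs.
\end{proof}

\subsection{A \nP-hard problem}

An \emph{$(s,t)$-cut} in a graph is a set of edges whose removal separates the
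vertex $s$ from the vertex $t$. All our hardness results come from the following
one.

\begin{theorem}[Provan and Ball~\cite{PB}]\label{thm:PB}
Counting the $(s,t)$-cuts of minimum cardinality in an undirected graph is
\nP-complete.
\end{theorem}

We may assume that the graph is connected. Removing a minimum cut then leaves
exactly two components.

\section{The proof of Lemma~\ref{lem:main}}\label{sec:proof}

Fix a non-zero, rational, plain, non-negative, available function $W(x,y)$,
where $x$ is a spin and $y$ is a non-empty tuple of spins. For spin systems we
need only $W=A$, but the Appendix uses other choices. Define $m$, live spins,
$\Omega$, sides and $\Pi$ as in Section~\ref{sec:notation}, with the slices
$W(x,\cdot)$ in the role of the rows. Here $w(y)$ means the product of $w$ over
the entries of $y$. A function of classes is regarded as a function of spins
that vanishes on the spins that are not live. By Lemma~\ref{lem:closure}, $m$ is
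available, and so is $W(x,y)/m(x)$, which depends on $x$ only through its class.

\begin{lemma}\label{lem:kernel}
\leavevmode
\begin{enumerate}
\item The identity matrix $I$ on $\Omega$ is available.
\item There is a regular, rational, available unary function $\theta$ with
$\sum_{x\in a}w_\eps(x)\theta(x)=1$ for every class $a$, and with $\theta(x)=0$
when $x$ is not live.
\item There is a symmetric function $\rho:\Omega^2\to\{0,1,2,\dots,\infty\}$,
which vanishes exactly on the diagonal, such that the matrices
$E_z=(z^{\rho(a,b)})$ with $0<z<1$ form a bounded set. The components of the
graph $\{ab:\rho(a,b)=1\}$ are the sides.
\end{enumerate}
\end{lemma}

\begin{proof}
Two copies of $W$ that share $y$ give the Gram matrix
$K_0(x,x')=\sum_yW(x,y)W(x',y)w(y)$. By Lemma~\ref{lem:closure}, the function
\[
K(x,x')=\frac{K_0(x,x')^2}{K_0(x,x)\,K_0(x',x')}
\]
on live spins is available. It depends only on the classes of $x$ and $x'$. By
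Cauchy--Schwarz, $K(a,a)=1$, and $0\le K(a,b)<1$ for distinct classes $a$ and
$b$. Also, $K(a,b)>0$ exactly when the supports of the two slices meet. Hence
$K^{\circ n}\to I$, which proves (1).

Attaching a new variable by $I$ gives the unary function
$x\mapsto\sum_{x'\in[x]}w_\eps(x')$. Its inverse on its support is the function
$\theta$ required in (2). A variable that carries $\theta$, and otherwise occurs
only in functions of its class, acts as a variable over $\Omega$ with weight
exactly~$1$. We call it a \emph{class variable}. Class variables let us multiply
matrices on $\Omega$ by gadgets of bounded width.

For (3), choose $n$ so large that $M=K^{\circ n}$ is strictly diagonally
dominant, and therefore positive definite. The matrix powers $M,M^2,\dots$ form
a bounded set. By the spectral theorem and (E), so do the matrices
$M^t=\exp(t\log M)$ for real $t$. Let $\rho(a,b)$ be the order of vanishing of
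the analytic function $t\mapsto M^t(a,b)$ at $t=0$.

Then $\rho(a,b)=0$ exactly when $a=b$. For $a\ne b$, we have $\rho(a,b)=1$
exactly when $(\log M)(a,b)\ne0$. The matrices $M$ and $\log M$ are block
diagonal with respect to the same partitions of $\Omega$. So the components of
the graph $\rho=1$ are the sides.

Finally, the matrices $(M^t\circ M^t)^{\circ s}$ form a bounded set, by
Lemma~\ref{lem:closure}(1) and~(2). Let $t\downarrow0$, and choose $s$ so that
$t^{2s}=z$. Then $s\downarrow0$, and an entry $ct^{\rho}(1+O(t))$ of $M^t$, with
$c\neq0$, gives $z^\rho\,(c^2+O(t))^s\to z^\rho$. Entries that are identically
zero stay zero. The limit is therefore $E_z$.
\end{proof}

Let $L$ be the adjacency matrix of the graph $\rho=1$, so that
$E_z=I+zL+O(z^2)$. This is the direction in which we loosen an edge.

A \emph{test} consists of a simple graph $S$ and a rational, plain,
non-negative, available function $Y$ on $[q]^{V(S)}\times\Omega\times\Omega$.
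Let $\wt_{S,\eps}(\sigma)$ be the weight of $\sigma:V(S)\to[q]$, with $w_\eps$
on the vertices of $S$ and $A_\eps$ on its edges. For a real
$\Omega\times\Omega$ matrix $X$, consider
\begin{equation}\label{eq:test}
\sum_{\sigma,a,b}\wt_{S,\eps}(\sigma)\,Y(\sigma,a,b)\,X(a,b)\ \in R.
\end{equation}
We require its constant term to be positive when $X=I$. Let $\Psi(X)$ be the
value of $\Phi$ for an instance with total weight~\eqref{eq:test}. Then $\Psi$
is a rational function of $X$. Its denominator is positive at every non-negative
matrix with positive diagonal. Write $d\Psi_X$ for its derivative at $X$. The
test is \emph{sensitive} if $d\Psi_I(L)\ne0$.

\begin{lemma}\label{lem:hard}
If some test is sensitive, then \Avg\ is \nP-hard.
\end{lemma}

\begin{proof}
Let $\gamma=d\Psi_I(L)$, a fixed non-zero rational. Let $H$ be a connected graph
with distinct vertices $s$ and $t$. Suppose that it has $\nu$ minimum
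$(s,t)$-cuts, each of size $c$. Put a class variable at each vertex of $H$ and
the function $E_z$ on each edge. With terminals $s$ and $t$, this gives the
matrix
\[
T_z(a,b)=\sum_{\substack{\tau:V(H)\to\Omega\\ \tau_s=a,\ \tau_t=b}}\ \
\prod_{uv\in E(H)}z^{\rho(\tau_u,\tau_v)}.
\]
Since $H$ is connected, only constant assignments contribute to the term of
order zero. So $T_z(a,a)=1+O(z)$.

If $a\ne b$, the edges $uv$ with $\tau_u\ne\tau_v$ form an $(s,t)$-cut, so the
exponent of $z$ is at least $c$. Equality requires that they form a minimum cut.
In that case $\tau$ equals $a$ on one of the two remaining components and $b$ on
the other, and the exponent is $c\,\rho(a,b)$. Therefore
\[
T_z(a,b)=\nu\,L(a,b)\,z^c+O(z^{c+1})\qquad(a\ne b).
\]
Let $T'_z$ be the diagonal part of $T_z$. It is obtained by adding the
constraint $I$ between $s$ and $t$. We have $T'_z=I+O(z)$, and $\Psi$ is
analytic near $I$. Hence
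\begin{equation}\label{eq:leading}
\Psi(T_z)-\Psi(T'_z)=\gamma\,\nu\,z^c+O(z^{c+1}).
\end{equation}

For $z=2^{-n}$, the function $E_z$ is given by $n$ parallel copies of $E_{1/2}$.
So $\Psi(T_z)$ and $\Psi(T'_z)$ are the values of $\Phi$ on feasible admissible
instances that use only $A_\eps$, $Y$, $I$, $\theta$ and $E_{1/2}$. By
Lemma~\ref{lem:simulate}, an oracle for \Avg\ computes them in time polynomial
in $n$ and the size of $H$.

Each of $\Psi(T_z)$ and $\Psi(T'_z)$ is a ratio of two polynomials in $z$ of
degree at most $d=O(|E(H)|)$. Such a ratio is determined by its values at $2d+1$
points, and is found from them by linear algebra. Use $n=1,\dots,2d+1$. The
lowest-order coefficient in~\eqref{eq:leading} now gives $\nu$, and the lemma
follows from Theorem~\ref{thm:PB}.
\end{proof}

\begin{lemma}\label{lem:cut}
The matrix $\Pi$ is available. If no test is sensitive, then
$\Psi(\Pi)=\Psi(I)$ for every test.
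\end{lemma}

\begin{proof}
Put $L_0=L-\diag(L\one)$ and $\hat E_z=\diag(E_z\one)^{-1}E_z$. Then
$\hat E_z=I+zL_0+O(z^2)$. By Lemma~\ref{lem:closure}, the matrices $\hat E_z$
and their products form a bounded set. For $t\ge0$,
\[
\exp(tL_0)=\lim_{n\to\infty}\big(\hat E_{2^{-n}}\big)^{\lfloor t2^n\rfloor}.
\]
Also, $-L_0$ is the Laplacian of a graph whose components are the sides, so
$\exp(tL_0)\to\Pi$ as $t\to\infty$. Thus $\Pi$ is available.

Now fix a test $(S,Y)$. Let $X$ be a product of matrices $\hat E_{2^{-n}}$. It
is rational, available and non-negative, and its diagonal is positive. Keeping
$S$, define two more tests by
\[
Y'(\sigma,a',b)=\sum_aY(\sigma,a,b)X(a,a'),\qquad
Y''(\sigma,b,b')=\sum_aY(\sigma,a,b)X(a,b).
\]
The second function does not depend on the class $b'$. At a matrix $X'$, these
tests have the values $\Psi(XX')$ and $\Psi(X\diag(X'\one))$, respectively.
Neither test is sensitive, so
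\[
d\Psi_X(XL)=0\qquad\text{and}\qquad d\Psi_X(X\diag(L\one))=0 .
\]
Hence $d\Psi_X(XL_0)=0$.

The matrices $\exp(tL_0)$ and $\Pi$ are non-negative and have positive diagonal,
so $\Psi$ is smooth at each of them. By continuity, $d\Psi_X(XL_0)=0$ also holds
at $X=\exp(tL_0)$. This says that $\Psi(\exp(tL_0))$ has derivative zero in $t$.
Comparing $t=0$ with $t\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
If $A=0$ the problem is flat, so assume that $A\neq0$ and take $W=A$. The matrix
$C$ is available by Lemma~\ref{lem:closure}. In view of Lemma~\ref{lem:hard}, it
is enough to prove that \Avg\ is flat when no test is sensitive.

Let $G$ be a feasible multigraph and $S$ a small subgraph. Choose an edge $uv$
outside $S$, and write its weight as
\[
\sum_{a,b\in\Omega}m(\sigma_u)\,I([\sigma_u],a)\,X(a,b)\,
C(b,[\sigma_v])\,m(\sigma_v),\qquad\text{with }X=I.
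\]
Omit the factor $X(a,b)$, and regard $G-E(S)$ as a plain gadget with terminals
$V(S)$, $a$ and $b$. Its function $Y$ is available, by
Lemma~\ref{lem:closure}(3). So $(S,Y)$ is a test, and $\Psi(I)=\Phi_S(G)$. By
Lemma~\ref{lem:cut}, changing $X$ to $\Pi$ leaves this value the same. The
change replaces $C$ by $\Pi C$ on the chosen edge.

The new function is again available, and the instance is still feasible. So we
can repeat the step at the other end of the edge, and then at both ends of every
other edge outside $S$. In the end all these edges carry $A^\flat$, and
$\Phi_S(G)=\Phi_S^\flat(G)$. This proves the first assertion.

Now let $A$ be non-singular. Then $T=\diag(w_\eps)A_\eps$ is invertible over
$R$. For $n\ge0$, the matrix $A_\eps T^n$ is the function of a path with $n+1$
edges. For any homogeneous polynomial $P$, the sequence $P(A_\eps T^n)$, indexed
by $n\in\mathbb Z$, satisfies a linear recurrence that can be run in both
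directions. This is because $T$ acts invertibly on the monomials of a given
degree. So the closure of the path functions contains
$A_\eps T^{-1}=\diag(w_\eps)^{-1}$.

Given a feasible graph, split each vertex of degree $d\ge2$ into $d$ vertices,
each taking one of its edges. Join them in a row by $d-1$ constraints
$\diag(w_\eps)^{-1}$. This leaves the total weight in $R$ unchanged. Apply
Lemma~\ref{lem:ratio} to the new constraints, with the family of paths. Every
query is a simple graph of maximum degree at most~$3$. Hence \Avg\ reduces to
its restriction to such graphs.
\end{proof}

The conclusion of Lemma~\ref{lem:cut} is strongest when there is one side and
the classes are single spins. For a plain function $Y$ on $[q]^{V(S)}$, let
$\Phi(S,Y)$ be the value of $\Phi$ on $S$ with the extra constraint $Y$.

\begin{lemma}\label{lem:free}
Suppose that every spin is live and forms a class by itself, that there is only
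one side, and that no test is sensitive. Then $\Phi(S,Y)=\Phi(S,1)$ for every
rational, plain, non-negative, available $Y$ for which the instance is feasible.
\end{lemma}

\begin{proof}
Here every function is a function of classes. Route one argument of $Y$ through
a matrix $X=I$, and change $X$ to $\Pi$ by Lemma~\ref{lem:cut}. This averages
$Y$ over that argument. After doing so for every argument, $Y$ has become a
positive constant, which does not affect $\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
The Gibbs distribution is invariant under $\Aut(A,w)$, so the mean is unchanged
when $g$ and $h$ are replaced by $\bar g$ and $\bar h$. This gives the easy half
of (1), and the easy half of (2) is immediate.

For the other halves, take $W=A$. The hypotheses say that the classes are single
spins and that there is one side. If some test is sensitive, then
Lemma~\ref{lem:hard} gives hardness, and the reduction above gives the degree
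bound. So suppose that no test is sensitive. Then Lemma~\ref{lem:free} applies,
and we deduce the stated conditions on $g$ and $h$.

(1) Let $S$ be a single vertex, and put $c=\Phi(S,1)$. For the function $Y$ of
every environment with one terminal,
\[
\sum_xw(x)\,Y(x)\,(g(x)-c)=0 .
\]
This is Lemma~\ref{lem:free} in the feasible case, and is trivial otherwise. By
Lemma~\ref{lem:lovasz}, the equation also holds when $Y$ is the indicator of an
orbit of $\Aut(A,w)$. Hence $\bar g\equiv c$. Next let $S$ be a single edge, and
put $c'=\Phi(S,1)$. In the same way,
\[
\sum_{x,y}w(x)w(y)A(x,y)\,Y(x,y)\,\big(g(x)+g(y)+h(x,y)-c'\big)=0
\]
for every invariant $Y$. So $\bar h=c'-2c$ on the support of $A$.

(2) The function $1/w$ is the constant term of $\theta$, so it is available. Let
$S$ consist of two isolated vertices, and let $v$ be the variance of $g$ under
the distribution proportional to $w$. With $Y=1$ the two spins are independent,
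so $\Phi(S,1)=2v$. With $Y(x,x')=I(x,x')/w(x)$ they are equal, so
$\Phi(S,Y)=4v$. Hence $v=0$, and $g$ is constant.

Now let $S$ consist of two disjoint edges, with spins $(x,y)$ and $(x',y')$. Let
$v'$ be the variance of $h$ under the distribution proportional to
$w(x)w(y)A(x,y)$. Take $Y=I(x,x')I(y,y')/(w(x)w(y)A(x,y))$ where $A(x,y)>0$, and
$Y=0$ elsewhere. The same comparison gives $2v'=4v'$. So $h$ is constant on the
support of $A$.
\end{proof}

\section{Appendix}

Here we replace the matrix $A$ by a finite set $\mathcal F$ of non-negative
rational functions on $[q]$, of any positive arities. Each $f\in\mathcal F$ has
a rational observable $h_f$ of the same arity. An input is now a feasible
instance whose constraints use functions from $\mathcal F$, with repeated
variables allowed. Each variable has the weight $w$ and contributes $g$ to $O$.
Each constraint with function $f$ contributes $h_f$ to $O$. The task is again to
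compute a fixed statistic $\Phi$.

Call a function \emph{connected} if it has arity one or if, with any one of its
arguments in the role of $x$, it has at most one side in the sense of
Section~\ref{sec:proof}. Every positive function is connected. So are
disjunctions of literals, and the not-all-equal relations of arity at least
three.

\begin{theorem}\label{thm:languages}
Suppose that every function in $\mathcal F$ is connected, or that $q=2$ and
$w\equiv1$. Then, for every observable and statistic, computing $\Phi$ is either
in \FP\ or \nP-hard.
\end{theorem}

We need one fact about Boolean functions. It is close to the case analysis
in~\cite{DGJ}, but does not use pinning.

\begin{lemma}\label{lem:boolean}
Let $q=2$ and $w\equiv1$. Suppose that some member of $\mathcal F$ is not pure
affine, and some member does not have product type. Then some plain gadget over
$\mathcal F$ has a function $W(x,y)$ whose two slices have intersecting supports
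and are not proportional.
\end{lemma}

\begin{proof}
Write the spins as $0$ and $1$. Suppose, for a contradiction, that at each
argument of each plain gadget function the two slices are proportional whenever
their supports meet.

Let $f\in\mathcal F$ be non-zero. Choose a minimal set $B$ of positions whose
values determine the whole tuple on the support of $f$. Let $f_B$ be obtained by
summing out the other positions. For each $i\in B$, minimality gives two tuples
in the support of $f_B$ that differ only at $i$. So the two slices at $i$ are
proportional, with a positive ratio. It follows that $f_B$ is a constant times a
product of positive unary functions $u_i$, for $i\in B$.

On the support of $f$, each position $j\notin B$ is therefore a function $p_j$
defined on all of $\{0,1\}^B$. Sum out all positions outside $B\cup\{j\}$, and
consider the two slices at $i\in B$. If they are proportional, then $p_j$ does
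not depend on $x_i$. If their supports are disjoint, then flipping $x_i$ always
flips $p_j$. Hence every $p_j$ is affine over $\mathrm{GF}(2)$.

For a member of $\mathcal F$ that is not pure affine, some $u_i$ must be
non-constant. Summing out all its other positions gives a positive non-constant
unary function $u$.

For a member that does not have product type, some $p_j$ must depend on at least
two positions. Let $i$ be one of them. Apply $n$ copies of $u$ to every position
$i'\in B\setminus\{i\}$, with $n$ chosen so that no $u_{i'}u^n$ is constant. Sum
out everything except $i$ and $j$. Up to a positive constant, the result is
$u_i(x_i)\,\pi(x_i\oplus x_j\oplus c)$. Here $c$ is a fixed bit, and $\pi$ is
the distribution of the parity of a non-empty set of independent bits, each of
which is biased and takes both values. So $\pi$ is positive and $\pi(0)\ne\pi(1)$.
The resulting $2\times2$ matrix is positive and has rank~$2$, a contradiction.
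\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:languages}]
Take the functions $f\exp(\eps h_f)$, for $f\in\mathcal F$, as the base
functions. Call every instance with regular rational functions admissible, and
let the part $S$ of a test be any instance over the base functions. Each plain
$f\in\mathcal F$ is available by Lemma~\ref{lem:closure}(2), which takes the
place of Lemma~\ref{lem:closure}(4). The proofs of Lemma~\ref{lem:closure}(1)--(3),
and of Lemmas~\ref{lem:ratio}, \ref{lem:simulate}, \ref{lem:kernel},
\ref{lem:hard}, \ref{lem:cut} and~\ref{lem:free}, use no other property of
$A_\eps$ or $B_\eps$, so they apply unchanged. Thus the problem is \nP-hard if
there is a sensitive test for some $W$. Assume that there is none.

Equation~\eqref{eq:mobius} also holds here, with sub-instances in place of
subgraphs. A sub-instance is now small if it has at most $r$ constraints and
$rk$ variables, where $k$ is the largest arity in $\mathcal F$. It suffices to
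compute $\Phi_S(J)$ for each small sub-instance $S$ of the input $J$. Note that
$\Phi_S(J)=\Phi(S,Y)$, where $Y$ is the function of the plain gadget formed by
the rest of $J$.

Suppose first that all the functions are connected. Take a constraint outside
$S$ with a function $f(x,y)$ of arity at least two, and put $W=f$. As in the
proof of Lemma~\ref{lem:main}, Lemma~\ref{lem:cut} lets us replace $f$ by
$m(x)f'(y)$. Here $f'$ is the average, over the classes $[x]$, of
$f(x,\cdot)/m(x)$. The function $f'$ is available. Its support is the projection
of the support of $f$, so it is connected too. By induction on the arity, every
constraint outside $S$ can be replaced by one of finitely many fixed products of
unary functions, without changing $\Phi_S(J)$. The value is then easy to compute.

Now suppose that $q=2$ and $w\equiv1$. If all members of $\mathcal F$ have
product type, or all are pure affine, then this remains true after adding the
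two unary functions that fix a spin. By Theorem~\ref{thm:DGJ}, we can compute
the total weight of the extensions of each assignment to the variables of $S$.
These weights give $\Phi_S(J)$.

Otherwise, take $W$ from Lemma~\ref{lem:boolean}. It has two classes and one
side. By Lemma~\ref{lem:free}, $\Phi_S(J)=\Phi(S,1)$, which depends only on the
bounded instance $S$.
\end{proof}

\end{document}
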